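\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{question}{Open Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\1}[1]{\mathbf{1}\{#1\}}

\title{The Keychain Problem Beyond $1-1/e$:\\ On Rounding Online with Negative Association}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deo-Campo Vuong, Kleinberg, Prasad, Xiao and Xu obtained $(1-1/e)$-approximations for the Keychain Problem with probabilistic scenarios and for Maximum Weight Laminar Matching (MWLM) by reducing both to XOS auctions. We improve both guarantees by rounding online. For MWLM we obtain $0.77-\epsilon$. This comes from an online dependent rounding scheme for bipartite matchings with ratio $0.77$; the previous best ratio was $0.68$, and no scheme can exceed $2\sqrt2-2\approx0.828$. For the Keychain Problem we obtain $0.82$. Up to arbitrarily small losses, this ratio is achievable in polynomial time even with exponentially many scenarios, given an oracle that samples the future. This answers an open question of the same authors. Finally, we show that both problems are NP-hard to approximate beyond $19/20$, improving on $4063/4064$.
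\end{abstract}

\section{Introduction}

In the Keychain Problem \cite{keychain}, a locksmith sees a sequence of keychains, tries one key from each, and is paid whenever she tries the correct key. In its central version, the correct key and the sequence of keychains are drawn together from a prior over \emph{scenarios}. The main theorem of \cite{keychain} reduces this problem to MWLM, and MWLM to combinatorial auctions with XOS valuations. Both problems therefore admit a $(1-1/e)$-approximation.

That route has two limitations. A general auction algorithm ignores the fact that scenarios unfold along a tree. It also needs the whole tree as input, so it cannot handle a prior as simple as a uniformly random order of the keychains. We address both limitations by rounding a fractional solution online, along the realized path.

\subsection{Example: A Used Node and a Fresh Node}

Suppose that every edge of a fractional matching must be selected with probability $0.77$ times its value. Offline node $A$ has fractional degree $0.6$, so it is free with probability $0.538$. Offline node $B$ is unused. An online node now places $0.4$ on $A$ and $0.6$ on $B$. If it makes one blind attempt, it must try $A$ with probability $0.308/0.538>0.57$ and $B$ with probability $0.462$. These sum to more than one.

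The remedy is to try $A$ first and fall back on $B$. This makes the new status of $B$ depend on the old status of $A$, and such dependencies could accumulate over time. However, a node that has been tried is afterwards unavailable \emph{with certainty}. Its old status has been moved, and no copy is left behind. We show that moving information in this way preserves negative association. Our scheme keeps this property when many nodes are tried at once, at the price of discarding some nodes that were never matched.

\subsection{Overview of Results and Their Applications}

Table \ref{tab} summarizes our results. Its middle column gives the best bounds that follow by combining known rounding schemes with the relaxations of Section \ref{sec:basic}.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & \cite{keychain} & From known rounding & This paper\\
\midrule
Online rounding, per edge & -- & $0.68$ \cite{hlrv} & $0.77$\\
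MWLM & $1-1/e$ & $0.68$ \cite{hlrv} & $0.77-\epsilon$\\
Keychain, listed scenarios & $1-1/e$ & $\approx0.813$ \cite{gao} & $0.82$\\
Keychain, sampling oracle & open & -- & $(0.82-\epsilon,\delta)$\\
NP-hardness threshold & $4063/4064$ & -- & $19/20$\\
\bottomrule
\end{tabular}
\caption{Previous and new guarantees.}\label{tab}
\end{table}

The per-edge scheme (Theorem \ref{thm:laminar}) is our main technical contribution. It also improves the Philosopher Inequality of \cite{keychain} for correlated arrivals. The Keychain Problem needs only a per-vertex guarantee, and there we also remove the dependence on the number of scenarios (Theorem \ref{thm:keychain}). We do not determine the optimal ratios; Section \ref{sec:open} describes the remaining gaps.

\subsection{Related Work}

Naor, Srinivasan and Wajc \cite{nsw} introduced online dependent rounding schemes. They achieved ratio $0.652$ and proved the upper bound $2\sqrt2-2$. Harris, Li, Raju and Valieva \cite{hlrv} achieved $0.68$, which \cite{ocec} lists as the best known ratio. For two stages, Pollner, Saberi and Wikum \cite{psw} obtained the tight ratios $2\sqrt2-2$ with edge weights and $7/8$ with vertex weights. Like \cite{nsw}, we let offline nodes propose and then resolve contention. The fallback step, and the invariant that survives it, are new. Calibrating coins to hit prescribed probabilities is a standard device \cite{alaei}, as is doing so by simulation \cite{agm}.

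The multiway semi-OCS of Gao et al.\ \cite{gao} leaves an element of mass $y$ unselected with probability at most $\exp(-y-y^2/2-\frac{4-2\sqrt3}{3}y^3)$. This gives per-vertex ratio about $0.813$. We use their sampling rule and their induction, with a new weight function designed for $y\le1$.

Cetin, Chen and Goldberg \cite{ccg} solve stochastic packing programs by evaluating gradient iterations recursively, on the fly. We borrow this idea. As noted in \cite{keychain}, their sparsity assumption would restrict each key to a bounded number of keychains. We avoid it by making Frank--Wolfe updates \cite{fw} sequentially in time, in the spirit of multi-pass matching algorithms \cite{kapralov}. Philosopher Inequalities for independent arrivals \cite{ppsw,bdpsw} concern a different input model.

\subsection{Preliminaries on Notations}

We write $[n]=\{1,\dots,n\}$, $z^+=\max(z,0)$ and $x(S)=\sum_{k\in S}x_k$. Our algorithms are randomized, and running times count operations on real numbers. An $(\alpha,\delta)$-approximation has expected value at least $\alpha\opt-\delta$.

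Random variables are \emph{negatively associated} (NA) if any two nondecreasing functions of disjoint subsets of them have nonpositive covariance.

\begin{fact}[\cite{jp}]\label{fact:na}
The union of independent NA families is NA. Nondecreasing functions of disjoint subsets of an NA family form an NA family.
\end{fact}

\section{Basic Settings and Preliminary Results}\label{sec:basic}

\paragraph{Keychains.}
There are $n$ keys. A scenario consists of a correct key $k^*$ and at most $m$ nonempty keychains $C_1,C_2,\ldots\subseteq[n]$. In round $t$ the locksmith knows the \emph{information set} $o_t=(C_1,\dots,C_t)$. She tries at most one key of $C_t$, and earns and observes a reward of $1$ if it is $k^*$. A \emph{future scenario sampling oracle} takes an information set and returns a scenario drawn from the prior conditioned on it.

A \emph{fractional policy} assigns to each information set $o$ a vector $x(o)\ge0$ that is supported on the last keychain of $o$ and has sum at most $1$. Define
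\[
c_t=\1{k^*\in C_t},\qquad y_t(x)=\sum_{i\le t}x_{k^*}(o_i),\qquad V(x)=\E\sum_t c_t\min\{1,y_t(x)\}.
\]
Some optimal policy is deterministic and reuses $k^*$ once it is found \cite{keychain}. Recording its first trial of each key gives an integral $x^*$ with $y_t(x^*)\in\{0,1\}$ and $V(x^*)=\opt$.

\paragraph{Laminar matchings.}
An MWLM instance is a bipartite graph with weights $w\ge0$, whose right nodes carry nonempty type sets forming a laminar family. A matching is \emph{laminar} if each right node has at most one neighbor and each left node has at most one neighbor of each type. Arrange the right nodes in a forest by inclusion of type sets, with larger sets nearer the root and equal sets in a chain. Two right nodes share a type exactly when one is an ancestor of the other. Hence $\opt$ is at most the maximum of $\sum w_{k,j}x_{k,j}$ over $x\ge0$, supported on the edges, such that
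\begin{equation}\label{lp}
\sum_k x_{k,j}\le1\ \text{ for each right node } j,\qquad
\sum_{j\in P}x_{k,j}\le1\ \text{ for each } k \text{ and root-to-leaf path } P.
\end{equation}

\begin{definition}[Online Rounding]
There are $n$ offline nodes and $m$ rounds. In each round an online node reveals $x\in\mathbb R_{\ge0}^n$ with $\sum_kx_k\le1$ and $y_k+x_k\le1$, where $y_k$ is the mass that $k$ received in earlier rounds. The sequence is fixed in advance. A scheme must immediately match the online node to an unmatched $k$ with $x_k>0$, or to nothing. It has \emph{per-edge ratio} $\alpha$ if in every round each $k$ is chosen with probability at least $\alpha x_k$. It has \emph{per-vertex ratio} $\alpha$ if at all times each $k$ has been matched with probability at least $\alpha y_k$.
\end{definition}

\begin{lemma}[Reduction to Per-Vertex Rounding]\label{lem:transfer}
A scheme with per-vertex ratio $\alpha$ turns any fractional policy $x$, online, into a policy with expected reward at least $\alpha V(x)$.
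\end{lemma}
\begin{proof}
Feed $x(o_1),x(o_2),\dots$ to the scheme, discarding any mass that would take a key above $1$. Try the keys it selects until one works, and then use that key whenever possible. Round $t$ pays if $c_t=1$ and $k^*$ has been selected by then. Given the scenario, this has probability at least $\alpha c_t\min\{1,y_t(x)\}$.
\end{proof}

\section{Laminar Matching via Per-Edge Rounding}

\begin{theorem}[Per-Edge Rounding and MWLM]\label{thm:laminar}\leavevmode
\begin{itemize}
\item There is an online rounding scheme with per-edge ratio $0.77$. With an additive loss of $\epsilon$ per edge, it runs in time $\mathrm{poly}(n,m,1/\epsilon)$.
\item MWLM admits a $(0.77-\epsilon)$-approximation in time polynomial in the input size and $1/\epsilon$.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:laminar}}

Each offline node is \emph{open} or \emph{closed}, and all start open. A matched node is always closed, but a closed node may be unmatched. Let $D_k$ indicate that $k$ is closed. We keep $(D_k)$ negatively associated and keep $\Pr[D_k=1]$ within a budget.

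\subsection*{Step 1: Moving a Bit Preserves Negative Association}

\begin{lemma}[Routing]\label{lem:route}
Let $(X,Y_1,\dots,Y_r)$ be NA bits, let $c\in\{0,1\}$, and let $J\in\{0,\dots,s\}$ be independent of them. For $i\in[s]$, put $X_i=X$ if $J=i$ and $X_i=c$ otherwise. Then $(X_1,\dots,X_s,Y_1,\dots,Y_r)$ is NA.
\end{lemma}
\begin{proof}
Let $F,G$ be nondecreasing functions of disjoint subsets of the new variables. Put $\phi(J)=\E[F\mid J]$ and $\psi(J)=\E[G\mid J]$. Given $J$, at most one of $F,G$ reads $X$, so $\E[FG\mid J]\le\phi(J)\psi(J)$. The differences $\phi(J)-\phi(0)$ and $\psi(J)-\psi(0)$ are both nonnegative if $c=0$ and both nonpositive if $c=1$. For every $J$, one of them is zero. Therefore
\[
\mathrm{Cov}(F,G)\le\mathrm{Cov}(\phi(J),\psi(J))=-\E[\phi(J)-\phi(0)]\cdot\E[\psi(J)-\psi(0)]\le0.\qedhere
\]
\end{proof}

\subsection*{Step 2: A Budget for Closing Nodes}

Fix $\alpha=0.77$, $\beta=1-\alpha$ and $\kappa=0.95$. Let $u$ solve
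\[
u(0)=0,\qquad u'=h(u),\qquad\text{where } h(s)=\alpha+\kappa(s-\beta)^+.
\]
It reaches $1$ at time $\beta/\alpha+\ln(1+\kappa)/\kappa>1.001$, so $u(1)<1$. The next lemma is proved in Appendix \ref{app:budget}.

\begin{lemma}[Budget]\label{lem:budget}
For $x,y\ge0$ with $x+y\le1$ there is $\tau\in[\beta,1]$ such that $v=u(y)+1-\tau^x$ satisfies
\[
\tau v\le\beta\qquad\text{and}\qquad v+(\tau-\beta)x\le u(y+x).
\]
\end{lemma}

In a given round, let $\tau_k,v_k$ be these values for $(x_k,y_k)$, and define
\[
a_k=1-\tau_k^{x_k},\qquad g_k=(1-\tau_k)x_k,\qquad \rho_k=(\tau_k-\beta)x_k,\qquad G=\sum_kg_k.
\]
Node $k$ will propose with probability $a_k$. Its target $\alpha x_k=g_k+\rho_k$ is split into a part $g_k$ from proposals and a part $\rho_k$ from the fallback.

Two inequalities make this split feasible. First, the weighted AM--GM inequality, with weight $1-x(S)$ on the value $1$, gives $\prod_{k\in S}\tau_k^{x_k}\le1-g(S)$. Thus
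\begin{equation}\label{hall}
g(S)\le B(S):=\min\Big\{G,\ 1-\prod_{k\in S}(1-a_k)\Big\}\qquad\text{for all }S\subseteq[n].
\end{equation}
Second, $v_k\le u(1)<1$, and $\tau_kv_k\le\beta$ is equivalent to $(\tau_k-\beta)v_k\le\beta(1-v_k)$. Thus
\begin{equation}\label{token}
\sum_k\frac{\rho_k}{1-v_k}=\sum_k\rho_k+\sum_k\frac{\rho_kv_k}{1-v_k}\le\sum_k\rho_k+\beta\sum_kx_k=\sum_kx_k-G\le1-G.
\end{equation}

\subsection*{Step 3: The Rounding Scheme}

For now, suppose that each round comes with a fixed order of the offline nodes. Let $S_k$ be the set of nodes preceding $k$, and put $b_k=B(S_k\cup\{k\})-B(S_k)$. Either $B(S_k)=G$ and $b_k=0$, or $1-B(S_k)=\prod_{j\in S_k}(1-a_j)$. In both cases
\begin{equation}\label{greedy}
b_k\le a_k\,(1-B(S_k)).
\end{equation}
A round has three phases, all using fresh independent coins.
\begin{enumerate}
\item \textbf{Ask.} Ask each $k$ independently with probability $q_k$. An asked node \emph{proposes} if it is open. Close all asked nodes.
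\item \textbf{Scan.} Go through the nodes in order. If $k$ proposed and the online node is still unmatched, match them with probability $\theta_k$.
\item \textbf{Fall back.} If the online node is still unmatched, pick at most one node, choosing $k$ with probability $r_k$. If $k$ is open, match it and close it.
\end{enumerate}
The parameters are chosen, in order of use, as
\[
q_k=\frac{a_k}{\Pr[k\text{ is open at the start}]},\qquad
\theta_k=\frac{b_k}{\Pr[E_k]},\qquad r_k=\frac{\rho_k}{\Pr[F_k]},
\]
with $0/0=0$. Here $E_k$ is the event that $k$ proposed and the scan reaches it with the online node unmatched. The event $F_k$ is that, after the scan, the online node is unmatched and $k$ is open. These probabilities are over the entire run, so the parameters do not depend on the realized state.

\begin{lemma}[Invariant]\label{lem:inv}
The scheme is well defined. Before each round, $(D_k)$ is NA and $\Pr[D_k=1]\le u(y_k)$ for all $k$. In each round, $k$ is matched with probability $b_k+\rho_k$.
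\end{lemma}
\begin{proof}
The invariant holds initially. Assume that it holds before a round.

\emph{Ask.} Node $k$ is open with probability at least $1-u(y_k)\ge a_k$, so $q_k\le1$. Define $(D_k^+,N_k)=(1,D_k)$ if $k$ is asked and $(D_k^+,N_k)=(D_k,1)$ otherwise. Then $D_k^+$ is the new status, and $N_k=0$ means that $k$ proposes. Applying Lemma \ref{lem:route} with $c=1$ to each $k$ in turn shows that the $2n$ bits $(D_k^+,N_k)_k$ are NA. Moreover $\Pr[N_k=0]=a_k$ and $\Pr[D_k^+=1]\le v_k$.

\emph{Scan.} Let $R_k$ be an independent bit that equals $0$ with probability $\theta_k$, and put $N_k'=\max(N_k,R_k)$. The scan matches the first $k$ with $N_k'=0$. By Fact \ref{fact:na}, the family stays NA as each $N_k$ is replaced by $N_k'$. Suppose each $j\in S_k$ is matched in the scan with probability $b_j$. Then negative association and \eqref{greedy} give
\[
\Pr[E_k]\ge\Pr[N_j'=1\text{ for all }j\in S_k]\cdot\Pr[N_k=0]=(1-B(S_k))\,a_k\ge b_k .
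\]
So $\theta_k\le1$, and $k$ is matched in the scan with probability $b_k$.

\emph{Fall back.} The bit $Z=\prod_kN_k'$ indicates that the online node is unmatched. The family $(Z,D_1^+,\dots,D_n^+)$ is NA, and $\Pr[Z=1]=1-G$. Hence $\Pr[F_k]\ge(1-G)(1-v_k)$, and \eqref{token} gives $\sum_kr_k\le1$. Let $J$ be the picked node, with $J=0$ if there is none, and draw it regardless of $Z$. The final status of $k$ is $\max(D_k^+,Z\cdot\1{J=k})$. These bits are NA by Lemma \ref{lem:route} with $c=0$ and Fact \ref{fact:na}. This phase matches and closes $k$ with probability $\rho_k$. So $k$ ends closed with probability at most $v_k+\rho_k\le u(y_k+x_k)$.
\end{proof}

\paragraph{Estimating the parameters.}
Each parameter has the form $d/P$, where $d$ is a target and $P$ is a probability in the part of the scheme already specified. By Hoeffding's inequality, polynomially many independent simulations give estimates $\hat P\in[P,P+\eta]$ for all parameters, except with probability $\eta$. Use $d/\max(d,\hat P)$ in place of $d/P$. If an estimate fails, rescale $(r_k)$ when necessary; the output is still a matching.

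Condition on successful estimates. The realized probability $dP/\max(d,\hat P)$ is at most $d$, and it is at least $d-\eta$ whenever $P\ge d-\eta$. Negative association holds for any fixed parameters. Since no target is exceeded, the bounds on $\Pr[D_k^+=1]$, $\Pr[F_k]$ and $\sum_kr_k$ remain valid, and so does the invariant. Also $\Pr[E_k]\ge b_k-\eta$. Counting the failure event, $k$ is matched with probability at least $b_k+\rho_k-3\eta$.

\subsection*{Step 4: Choosing the Order}

\emph{First claim.} The function $B$ is monotone and submodular. By \eqref{hall} and $g([n])=G=B([n])$, the vector $g$ lies in its base polytope. The vertices of this polytope are the vectors $b$ arising from orders \cite{edmonds}, and $g$ can be written as a convex combination of them in polynomial time \cite{gls}. Draw each round's order independently from this combination. Lemma \ref{lem:inv} applies conditionally on the orders. Therefore $k$ is matched with probability $\E[b_k]+\rho_k=g_k+\rho_k=\alpha x_k$, or at most $3\eta$ less if we use estimates.

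\emph{Second claim.} Solve \eqref{lp} and run the scheme down the forest, passing the state after each right node to all of its children. Every root-to-leaf path sees one run of the scheme, so the result is a laminar matching. At right node $j$, order the left nodes by decreasing $w_{k,j}$. For each prefix $S$ we have $b(S)=B(S)\ge g(S)$. Summation by parts gives
\[
\sum_kw_{k,j}(b_k+\rho_k)\ge\sum_kw_{k,j}(g_k+\rho_k)=\alpha\sum_kw_{k,j}x_{k,j}.
\]
Every edge has weight at most $\opt$. Taking $3\eta$ to be $\epsilon$ divided by the number of edges bounds the estimation loss by $\epsilon\opt$. \qed

\subsection{Beyond Theorem \ref{thm:laminar}: An Application to Philosopher Inequalities}

\begin{corollary}
Consider edge-weighted online bipartite matching in which offline nodes have integer capacities and the joint distribution of all weights is given as a list of scenarios. There is a polynomial-time $(0.77-\epsilon)$-approximation to the optimal online policy.
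\end{corollary}
\begin{proof}
Replace each offline node by unit-capacity copies, of which at most $m$ are needed. A policy is then a laminar matching between copies and information sets \cite{keychain}. Apply Theorem \ref{thm:laminar}.
\end{proof}

\section{Keychain Problems with Exponentially Many Scenarios}

\begin{theorem}[Keychain Approximation]\label{thm:keychain}\leavevmode
\begin{itemize}
\item If the scenarios are listed, the Keychain Problem admits a polynomial-time $0.82$-approximation.
\item Given only a future scenario sampling oracle, it admits a $(0.82-\epsilon,\delta)$-approximation in time $(2nm/\delta)^{O(1/\epsilon^3)}$, for all $\epsilon,\delta\in(0,1)$.
\end{itemize}
\end{theorem}

Suppose the correct key always appears on some keychain. Trying a uniformly random key at its first appearance shows that $\opt\ge1/n$. Taking $\delta=\epsilon/n$ then makes the guarantee purely multiplicative. In general some additive error is unavoidable, since all of the reward may lie in scenarios too rare to sample.

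\subsection{Proof of Theorem \ref{thm:keychain}}

\subsection*{Step 1: Per-Vertex Rounding}

Let $f(y)=1-y+0.1825\,y^3$ on $[0,\frac34]$, and extend $f$ linearly to $f(1)=0.18$. This function is convex, so $1-f(y)\ge0.82\,y$. The next lemma is proved in Appendix \ref{app:curve}.

\begin{lemma}[Weight Function]\label{lem:curve}
If $y\ge0$, $0<x\le X<1$ and $y+x\le1$, then
\[
\ln\frac{f(y)}{f(y+x)}\le x\,\Psi(y,X),\qquad\text{where }\ \Psi(y,X)=\frac1X\ln\Big(1+\frac{X}{(1-X)f(y)}\Big).
\]
\end{lemma}

In each round, select an unmatched node with probability proportional to $\omega_k=x_k/f(y_k)$. Select nothing if all unmatched nodes have weight zero.

\begin{lemma}\label{lem:vertex}
At all times, the set $U$ of unmatched nodes satisfies $\Pr[T\subseteq U]\le\prod_{k\in T}f(y_k)$ for every $T$. In particular, the rule has per-vertex ratio $0.82$.
\end{lemma}
\begin{proof}
We follow the induction of \cite{gao}. Fix $T$ and a round. Put $P=\prod_{k\in T}f(y_k)$, $X=x(T)$, $W=\omega(T)$ and $Y=\omega(U\setminus T)$. We may assume $X>0$. The induction hypothesis for the sets $T\cup\{j\}$ gives $\E[\1{T\subseteq U}\,Y]\le P(1-X)$.

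If $T\subseteq U$, then all of $T$ survives the round with probability $Y/(W+Y)$. This concave function of $Y$ lies below its tangent at $1-X$, which has nonnegative slope and intercept. So $T$ is unmatched after the round with probability at most $P(1-X)/(W+1-X)$. This suffices if $X=1$. Otherwise, concavity of the logarithm and Lemma \ref{lem:curve} give
\[
\ln\Big(1+\frac W{1-X}\Big)\ge\sum_{k\in T}x_k\Psi(y_k,X)\ge\sum_{k\in T}\ln\frac{f(y_k)}{f(y_k+x_k)}.\qedhere
\]
\end{proof}

When the scenarios are listed, maximizing $V$ is a linear program of polynomial size. Lemmas \ref{lem:transfer} and \ref{lem:vertex} then prove the first claim. They also show that $V(x)\le2\opt$ for every $x$.

\subsection*{Step 2: A Fractional Policy from a Constant Number of Passes}

Set $\eta=\epsilon^2/36$, $R=\lceil8/(\eta\epsilon)\rceil$ and $N=\lceil(2nm^2/\delta)^2\rceil$. Define $\varphi(0)=0$ and $\varphi'(y)=\min\{1,(1-y)^+/\epsilon\}$. Then $\varphi$ is concave, $\varphi'$ is $(1/\epsilon)$-Lipschitz, and
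\[
(1-\epsilon/2)\min\{1,y\}\le\varphi(y)\le\min\{1,y\}.
\]

Start from $x^0=0$. Pass $r$ visits the information sets from the roots downward. It picks a key $K^r(o)$ on the last keychain of $o$ and sets
\[
x^r_k(o)=(1-\eta)\,x^{r-1}_k(o)+\eta\cdot\1{k=K^r(o)}.
\]
To define $K^r$, write $y^r_t=y_t(x^r)$, and for $i\le t$ put
\[
z_{i,t}=(1-\eta)\,y_t^{r-1}+\eta\,\big|\{j<i:K^r(o_j)=k^*\}\big|.
\]
The score of key $k$ at $o_i$ is the following expectation over scenarios:
\[
\Delta^r(k,o_i)=\E\Big[\1{k^*=k}\sum_{t\ge i}c_t\big(\varphi(z_{i,t}+\eta)-\varphi(z_{i,t})\big)\ \Big|\ o_i\Big].
\]
We estimate the scores from $N$ oracle samples, drawn independently for each pair $(r,o_i)$. The key $K^r(o_i)$ is one with the largest estimate. Expectations below include these samples.

\begin{lemma}\label{lem:passes}
We have $\frac1R\sum_{r=1}^R\E\,V(x^r)\ge(1-\epsilon)\opt-\delta$.
\end{lemma}
\begin{proof}
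Put $\Phi_r=\E\sum_tc_t\varphi(y_t^r)$ and $A_r=\E\sum_tc_t\varphi'(y_t^r)y_t^r\ge0$. Let $\Phi_r^-=\E\sum_tc_t\varphi((1-\eta)y_t^{r-1})$ be the value after shrinking $x^{r-1}$. We bound the loss from shrinking and then the gain from the pass.

\emph{Shrinking.} Since $\varphi'((1-\eta)y)=0$ for $y>2$, we have
\[
\varphi(y)-\varphi((1-\eta)y)\le\eta y\,\varphi'((1-\eta)y)\le\eta y\,\varphi'(y)+\frac{4\eta^2}{\epsilon}\min\{1,y\}.
\]
Using $V\le2\opt$, we obtain
\begin{equation}\label{shrink}
\Phi_r^-\ge\Phi_{r-1}-\eta A_{r-1}-\frac{8\eta^2}\epsilon\opt .
\end{equation}

\emph{The pass.} Telescoping along each scenario gives $\Phi_r-\Phi_r^-=\E\sum_i\Delta^r(K^r(o_i),o_i)$. The samples for $(r,o_i)$ are independent of the earlier passes and of the choices at proper prefixes of $o_i$. Given those, each estimate is unbiased and averages $N$ independent terms in $[0,\eta m]$. Its mean absolute error is therefore at most $\eta m/\sqrt N$. So the chosen key falls short of the best score by at most $2n\eta m/\sqrt N\le\eta\delta/m$ in expectation.

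Now compare with the keys chosen by $x^*$, and write $y_t^*=y_t(x^*)$. Since $z_{i,t}\le y_t^r$, we have $\varphi(z_{i,t}+\eta)-\varphi(z_{i,t})\ge\eta(\varphi'(y_t^r)-\eta/\epsilon)$. Also $\E\sum_tc_ty_t^*=\opt$. Hence
\[
\Phi_r-\Phi_r^-\ge\eta\,\E\sum_tc_t\varphi'(y_t^r)y_t^*-\frac{\eta^2}\epsilon\opt-\eta\delta .
\]
Concavity gives $\varphi'(y)y^*\ge\varphi(y^*)-\varphi(y)+\varphi'(y)y$. Combining this with \eqref{shrink} yields
\[
\Phi_r-\Phi_{r-1}\ge\eta\Big((1-\tfrac\epsilon2)\opt-\Phi_r+A_r-A_{r-1}-\tfrac{9\eta}\epsilon\opt-\delta\Big).
\]
Sum over $r$, using $\Phi_0=A_0=0$, $A_R\ge0$ and $\Phi_R\le2\opt$. We get
\[
\frac1R\sum_r\Phi_r\ge\Big(1-\frac\epsilon2-\frac{9\eta}\epsilon-\frac2{\eta R}\Big)\opt-\delta\ge(1-\epsilon)\opt-\delta .
\]
Finally, $\E\,V(x^r)\ge\Phi_r$.
\end{proof}

\subsection*{Step 3: Evaluating the Policy on the Fly}

The locksmith draws $r\in[R]$ uniformly and rounds $x^r$ by Lemmas \ref{lem:transfer} and \ref{lem:vertex}. By Lemma \ref{lem:passes}, her expected reward is at least $(0.82-\epsilon)\opt-\delta$.

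She needs $x^r$ only along the realized path. She draws the samples for each pair $(r',o)$ when they are first needed and stores them, so the resulting values have the distribution analyzed above. To evaluate passes $1,\dots,r$ along one path, it suffices to evaluate passes $1,\dots,r-1$ along that path and along at most $mN$ sampled paths. The recursion visits $(mN+1)^{O(R)}$ paths, and $R=O(1/\epsilon^3)$. \qed

\subsection{Keychain Problems Are Hard Beyond $19/20$}

\begin{theorem}[Hardness of Approximation]
For every $\epsilon>0$, it is NP-hard to approximate the optimal value of the Keychain Problem with listed scenarios, or of MWLM, within $19/20+\epsilon$.
\end{theorem}

We adapt the variable gadget of \cite{keychain}. Repeating it and appending a long final phase makes the time of discovery almost irrelevant.

\begin{proof}
H\aa stad \cite{hastad} proved the following for every $\eta>0$. Given linear equations modulo $2$, each in three variables, it is NP-hard to distinguish whether a $1-\eta$ fraction can be satisfied or at most a $\frac12+\eta$ fraction can. Replace each equation by the four clauses that forbid its violating assignments. The best fraction $\sigma$ of satisfied clauses is then at least $1-\eta/4$ or at most $7/8+\eta/4$. Among the four clauses of an equation, each of its variables occurs twice with each sign.

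Fix a constant $L$. There is a key $(j,\ell)$ for each $j\in[L^2]$ and each literal $\ell$. A scenario consists of a uniform clause $K$ and a correct key that is uniform in $[L^2]\times K$. The keychains come in three phases:
\begin{enumerate}
\item $\{(j,v),(j,\neg v)\}$ for each $j$ and each variable $v$;
\item $\{j\}\times K$ for each $j$;
\item $L$ copies of the set of all keys.
\end{enumerate}
Consider the keys that a deterministic policy tries as long as it keeps failing. For each $j$, its first-phase trials are among the false literals of some assignment. A uniform clause has $3/2$ false literals on average. The second phase can add one more literal of $K$, and it adds a true literal only if the assignment satisfies $K$. So the probability of finding $k^*$ in the first two phases is at most $\frac12+\frac\sigma3$. Using an optimal assignment for every $j$ attains this bound.

Such a discovery earns between $L$ and $L+2$. Given $K$, each of the $L$ trials in the last phase is correct with probability at most $1/(3L^2)$, and a discovery there earns at most $L$. Hence
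\[
L\big(\tfrac12+\tfrac\sigma3\big)\le\opt\le(L+2)\big(\tfrac12+\tfrac\sigma3\big)+\tfrac13 .
\]
As $L\to\infty$ and $\eta\to0$, the ratio between the two cases tends to $(19/24)/(5/6)=19/20$. The value-preserving reduction of \cite{keychain} transfers this to MWLM.
\end{proof}

\section{Concluding Discussions and Future Directions}\label{sec:open}

The value $1-1/e$ is a barrier for neither problem, and the Keychain Problem does not require a list of scenarios. Our ratios are not known to be optimal. The most natural target is the upper bound of \cite{nsw}, which we have not reached.

\begin{question}
Is there an online rounding scheme with per-edge ratio $2\sqrt2-2$?
\end{question}

Our scheme pays for its invariant by closing proposers that it does not match. Reaching $2\sqrt2-2$ appears to require negative dependence without this waste.

\begin{question}
What is the best per-vertex ratio, and can an efficient Keychain algorithm exceed it?
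\end{question}

That ratio lies between $0.82$ and the two-stage bound $7/8$ of \cite{psw}. Any efficient improvement to it carries over to both parts of Theorem \ref{thm:keychain}.

\appendix

\section{Proof of Lemma \ref{lem:budget}}\label{app:budget}

If $u(y)\le\beta$, take $\tau=1$ and use $u'\ge\alpha$. Assume from now on that $u(y)>\beta$. We first show that the second inequality of the lemma holds whenever the first is tight:
\begin{equation}\label{star}
\tau\in[\beta,1]\ \text{ and }\ v=u(y)+1-\tau^x=\beta/\tau\quad\Longrightarrow\quad v+(\tau-\beta)x\le u(y+x).
\end{equation}
Put $w=1/\tau$ and $\lambda=\ln w$, so that $h(v)=0.5515+0.2185w$. Above $\beta$, the function $h$ is affine with slope $\kappa$. Thus $h(u(y+x))=e^{\kappa x}h(u(y))$ and $h(u(y))=h(v)-\kappa(1-e^{-\lambda x})$. The conclusion of \eqref{star} is therefore the case $\xi=x$ of
\[
h(v)(1-e^{-\kappa\xi})\ge\kappa(\tau-\beta)\,\xi e^{-\kappa\xi}+\kappa(1-e^{-\lambda\xi}).
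\]
Both sides vanish at $\xi=0$. Comparing derivatives in $\xi$, it suffices to show that
\[
h(v)\ge(\tau-\beta)(1-\kappa\xi)+\lambda e^{(\kappa-\lambda)\xi}\qquad\text{for }\xi\in[0,1].
\]
The right side is convex in $\xi$, so we check the endpoints.

At $\xi=0$ we need $Q(w)=0.7815+0.2185w-\ln w-1/w\ge0$ for $w\ge1$. We have $Q(1)=0$, and $Q'$ has the sign of $0.2185w^2-w+1$. The only interior local minimum is at the larger root, which lies in $[3.1,3.11]$. There
\[
Q\ge0.7815+0.2185\cdot3.1-\ln3.11-1/3.1>0.001.
\]

At $\xi=1$, multiply by $w$ and use $e^\kappa<2.6$. It suffices that $0.5515w+0.2185w^2\ge0.05+2.6\ln w$. Since $\ln w\le w/2-0.3$, this follows from $0.2185w^2-0.7485w+0.73>0$, whose discriminant is negative. This proves \eqref{star}.

It remains to find $\tau$. If $u(y)>\beta^x$, then $u(y)=\beta^{x'}$ for some $x'\in(0,x)$. Applying \eqref{star} to $x'$ and $\tau=\beta$ gives $u(y+x')\ge1$, contradicting $u(1)<1$. So $u(y)\le\beta^x$. The continuous function $\tau\mapsto\tau(u(y)+1-\tau^x)$ is then at most $\beta$ at $\tau=\beta$ and exceeds $\beta$ at $\tau=1$. It equals $\beta$ somewhere in between. \qed

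\section{Proof of Lemma \ref{lem:curve}}\label{app:curve}

Write $c=0.1825$, $z=y+x$, $f=f(y)$, $\mu=1-f$ and $H=-\ln f(\cdot)$. The linear piece starts at $f(\frac34)<0.327$ and has slope $-s$ with $0.587<s<0.588$.

The quantity $\Psi(y,X)$ is the average over $[0,X]$ of the convex function
\[
\gamma(t)=\frac{\mu}{f+\mu t}+\frac1{1-t}.
\]
The inequality $1/a+1/b\ge4/(a+b)$ gives $\gamma\ge4\mu$, so $\Psi\ge4\mu$. Put $x_0=\max\{0,2-1/\mu\}$. If $\mu\le\frac12$, then $\gamma$ is increasing. Otherwise $\gamma(0)=\gamma(x_0)$. In both cases $\Psi(y,\cdot)$ is nondecreasing on $[x_0,1)$. It therefore suffices to prove two claims.
\begin{enumerate}
\item[(A)] If $y\le\frac34$, then $H(z)-H(y)\le x\Psi(y,x)$. Equivalently, $f(z)\ge f^2(1-x)/(f+\mu x)$.
\item[(B)] If $y\ge\frac34$ or $x<x_0$, then $H(z)-H(y)\le4\mu x$.
\end{enumerate}

\subsection*{Proof of (A)}

The case $y=0$ follows from $f(z)\ge1-z$, so let $y>0$. The required lower bound is convex in $x$, and $f(z)$ is linear for $z\in[\frac34,1]$. It is enough to treat $z\le\frac34$ and $z=1$.

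\paragraph{The case $z\le\frac34$.}
The claim rearranges to $c(z^2+zy+y^2)(1/\mu-1+x)\ge x$. Use $1/\mu\ge(1+cy^2)/y$, and put $\theta=y/z$ and $\nu=1-(1-c)\theta$. It suffices that
\[
c(1+\theta+\theta^2)\Lambda\ge\theta(1-\theta),\qquad\text{where }\ \Lambda=1-y+cy^2+xy=1-\theta z+\theta\nu z^2 .
\]
If $\theta\ge0.85$, then $\Lambda\ge1-y+cy^2\ge0.35$. The left side exceeds $0.16$ and the right side is below $0.13$.

If $\theta\le0.85$, minimizing over $z$ gives $\Lambda\ge1-\theta/(4\nu)$. With $d=\theta-0.45$, we have
\begin{align*}
c(1+\theta+\theta^2)(4\nu-\theta)-4\nu\theta(1-\theta)
&\ge0.73-4.05\theta+7.22\theta^2-4.05\theta^3\\
&=d^2(3.575-4.05\theta)-0.012375\,d+0.00049375\\
&\ge0.13\,d^2-0.012375\,d+0.00049375 .
\end{align*}
The last quadratic has negative discriminant, so it is positive.

\paragraph{The case $z=1$.}
We need $\Theta(y)\le0.18$ on $[0,\frac34]$, where
\[
\Theta(y)=y(f^2-0.18f+0.18)=y-1.82y^2+y^3+1.82c\,y^4-2c\,y^5+c^2y^7 .
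\]
Using $y^4\ge y^2-\frac14$, we get $\Theta'''\ge4.25+7.97y-15y^2>0$ on this interval. So $\Theta'$ is convex. Direct evaluation gives
\[
0<\Theta'(0.47)<0.004,\qquad\Theta'(0.48)<0,\qquad\Theta'(0.75)<0,\qquad\Theta(0.47)<0.1798 .
\]
Hence $\Theta$ attains its maximum in $[0.47,0.48]$, and that maximum is below $0.1798+0.01\cdot0.004<0.18$.

\subsection*{Proof of (B)}

\paragraph{The case $y\ge\frac34$.}
The inequality $\ln(a/b)\le(a-b)/\sqrt{ab}$ for $a\ge b>0$ gives $H(z)-H(y)\le sx/\sqrt{0.18f}$. The function $4(1-f)\sqrt{0.18f}$ increases on $[0.18,\frac13]$, starting from $0.5904>s$. The claim follows.

\paragraph{The case $y<\frac34$ and $x<x_0$.}
Here $\mu>\frac12$, so $y>\frac12$. We show that $M(t)=H(t)-t^2-0.7t$ satisfies $M(z)\le M(y)$.

On $[\frac12,\frac34]$, bound $2t^4+0.7t^3$ from below by its tangent at $0.6$. This gives
\[
-f(t)M'(t)=-0.3+1.3t-1.4525t^2+c(2t^4+0.7t^3)\ge-0.4971+1.75333t-1.4525t^2 .
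\]
The right side is concave and positive at both endpoints, so $M$ decreases on this interval. On $[\frac34,1]$ the function $M$ is convex, because $H''=s^2/f(t)^2>2$. Also $M(1)\le M(\frac34)$, because $H(1)-H(\frac34)<0.6<0.6125$. Thus $M(z)\le M(y)$, that is,
\[
H(z)-H(y)\le x(2y+x+0.7).
\]
If $y\le0.65$, then $2y+x+0.7\le2+x_0=4-1/\mu\le4\mu$. If $y\ge0.65$, then $2y+x+0.7\le y+1.7\le4\mu$, since $4\mu-y=3y-4cy^3$ is increasing and exceeds $1.74$ at $y=0.65$. \qed

\end{document}
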